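\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Tri}{K_3^{(2)}}

\begin{document}

\title{Linear error in $3$-uniform hypergraphs via graph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a hereditary property of $3$-uniform hypergraphs has regular decompositions with linear error exactly when it omits the functional order property ($\FOP_2$). Their argument combines the hypergraph regularity and counting lemmas with a strong regularity lemma and a removal lemma for stable graphs. We give a short finitary proof that uses none of these tools. The only results we quote are Szemer\'edi's regularity lemma for graphs and standard tail inequalities. The main ingredients are a mistake bound for set systems without half-graphs and a nearest-point argument in Euclidean space.
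\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} divides the vertices of any large graph into boundedly many parts, in such a way that most pairs of parts look random. Half-graphs show that the remaining, irregular, pairs cannot always be avoided. Malliaris and Shelah \cite{MS} proved that there is no other obstruction: graphs that omit a half-graph of some fixed height, the \emph{stable} graphs, have regular partitions in which every pair is regular.

For $3$-uniform hypergraphs, the regularity lemmas of Frankl and R\"odl \cite{FR} and Gowers \cite{Go} partition both the vertices and the pairs of vertices. The role of a pair of parts is then played by a \emph{triad}, which consists of three vertex parts and one class of pairs between each two of them. A decomposition has \emph{linear error} if its irregular triads are confined to a small proportion of the triples of vertex parts. Terry and Wolf introduced this notion and characterized it by a ternary version of the half-graph. The following is their main theorem; all terms are defined in Section \ref{sec:statements}.

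\begin{theorem}[Terry and Wolf \cite{TW}]\label{thm:main}
For a hereditary property $\calH$ of $3$-uniform hypergraphs, the following are equivalent.
\begin{enumerate}
\item For some $k$, no member of $\calH$ has $k$-$\FOP_2$.
\item For all $\e_1>0$, $\e_2:\N\to(0,1]$ and $t_0,\ell_0\geq 1$ there are $T,L,N$ such that every $H\in\calH$ on at least $N$ vertices has a $(t,\ell,\e_1,\e_2(\ell))$-decomposition, with $t_0\leq t\leq T$ and $\ell_0\leq \ell\leq L$, which is $(\e_1,\e_2(\ell))$-regular and has linear $\disc_{2,3}(\e_1,\e_2(\ell))$-error.
\end{enumerate}
\end{theorem}

The difficult implication is from (1) to (2). The proof in \cite{TW} first uses hypergraph regularity and counting to obtain a homogeneous decomposition, as is possible whenever the $\VC_2$-dimension is bounded. It then encodes this decomposition in auxiliary graphs. Because of the irregular triads, these graphs are only approximately stable, so they are repaired by a removal lemma and then partitioned by a strong form of the stable regularity lemma. Both of these results are developed in \cite{TW} for the purpose.

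We know of no other proof of Theorem \ref{thm:main}. The model theory of the functional order property was developed by Abd-Aldaim, Conant and Terry \cite{ACT}. Homogeneous decompositions under bounded $\VC_2$-dimension were obtained by Chernikov and Towsner \cite{CT20} using infinitary methods, and by Gishboliner, Shapira and Wigderson \cite{GSW} using a cylinder regularity lemma for hypergraphs, but those results do not give linear error.

The proof given here never applies a regularity lemma to a hypergraph. Instead we fix a bounded set $S$ of vertices and color each pair by its neighborhood in $S$. In a regular pair of this \emph{graph} coloring, the colors of non-negligible density form a set system that is exactly stable, so nothing needs to be repaired. Stability lets us predict, from the color of a pair, its adjacency to any bounded number of further vertices. A convexity argument extends the prediction to all vertices, and a second application of Szemer\'edi's lemma turns it into a decomposition.

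Several of the ideas have earlier sources. From \cite{TW} we take the view of $\FOP_2$ as an order property among classes of pairs (Lemma \ref{lem:local} is a graph-level form of their encodings), the device of spreading an error set over all classes, and the type of example used for the converse. Lemma \ref{lem:symmetry} is a three-variable analogue of the symmetry lemma in \cite{MS,TW}, and random splitting as in Lemma \ref{lem:split} goes back to \cite{FR}. Lemma \ref{lem:mistakes} is known: it is the theorem of Shelah and Hodges \cite{Ho} on orders and trees, phrased in terms of Littlestone's mistake bounds \cite{Li}. For this connection see \cite{CF,MM}. The proof of Lemma \ref{lem:helly} adapts the dimension-free Helly theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT}, together with Maurey's method of sampling from a convex hull. Coloring tuples by their neighborhoods in a small set of vertices appears in \cite{Is,CT20}, and the order of quantifiers in Proposition \ref{prop:structure} resembles that of the strong regularity statements in \cite{TW,CT25}. Our contribution is the way these ideas are combined in Section \ref{sec:predict}.

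\section{Formal statements of results}\label{sec:statements}

We write $xy$ and $xyz$ for sets of two and three distinct elements, and call a $3$-uniform hypergraph a \emph{$3$-graph}. A \emph{hereditary property} is a class of finite $3$-graphs closed under isomorphism and induced sub-$3$-graphs. For disjoint sets $A$ and $B$ we identify $A\times B$ with the edge set of the complete bipartite graph between them. The set of triangles of a graph $G$ is denoted by $\Tri(G)$. An \emph{equipartition} is a partition whose parts differ in size by at most one.

\subsection{Regular decompositions and the functional order property}
The definitions in this subsection are those of \cite{TW}.

\begin{definition}[$\disc_2$]
A set $P\subseteq A\times B$ of density $d'=|P|/|A||B|$ \emph{has $\disc_2(\e;d)$} if $|d-d'|\leq\e$ and
$\big||P\cap(A'\times B')|-d'|A'||B'|\big|\leq \e|A||B|$ for all $A'\subseteq A$ and $B'\subseteq B$.
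\end{definition}

\begin{definition}[Decompositions and triads]
A \emph{$(t,\ell)$-decomposition} of $V$ consists of an equipartition $V=V_1\cup\dots\cup V_t$ and, for each $ij\in\binom{[t]}{2}$, a partition $V_i\times V_j=P_{ij}^1\cup\dots\cup P_{ij}^\ell$. A \emph{triad over $ijs\in\binom{[t]}{3}$} is a graph on $V_i\cup V_j\cup V_s$ whose edge set is the union of three \emph{sides} $P_{ij}^{\alpha_1}$, $P_{is}^{\alpha_2}$, $P_{js}^{\alpha_3}$. We speak of a \emph{$(t,\ell,\e_1,\e_2)$-decomposition} if all but $\e_1|V|^3$ triples in $\binom{V}{3}$ are triangles of a triad whose sides have $\disc_2(\e_2;1/\ell)$.
\end{definition}

\begin{definition}[$\disc_{2,3}$ and linear error]
Let $H=(V,E)$ be a $3$-graph, let $G$ be a triad over $ijs$ in a decomposition of $V$, and define $d_3$ by $|E\cap\Tri(G)|=d_3|\Tri(G)|$. The triad \emph{has $\disc_{2,3}(\e_1,\e_2)$} if there is $d_2\in(0,1)$ such that its sides have $\disc_2(\e_2;d_2)$ and every subgraph $G'\subseteq G$ satisfies
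\begin{equation}\label{eq:disc}
\big||E\cap \Tri(G')|-d_3|\Tri(G')|\big|\leq \e_1d_2^3|V_i||V_j||V_s|.
\end{equation}
It is \emph{$\e_1$-homogeneous} if $d_3<\e_1$ or $d_3>1-\e_1$.

The decomposition is \emph{$(\e_1,\e_2)$-regular} if all but $\e_1|V|^3$ triples in $\binom V3$ are triangles of a triad with $\disc_{2,3}(\e_1,\e_2)$. It has \emph{linear $\disc_{2,3}(\e_1,\e_2)$-error} if there is $\Sigma\subseteq\binom{[t]}{3}$ with $|\Sigma|\leq\e_1t^3$ such that every triad over every $ijs\notin\Sigma$ has $\disc_{2,3}(\e_1,\e_2)$.
\end{definition}

\begin{definition}[$\FOP_2$]\label{def:fop}
A $3$-graph $H=(V,E)$ \emph{has $k$-$\FOP_2$} if there are vertices $b_1,\dots,b_k$, $c_1,\dots,c_k$, and $a_1^f,\dots,a_k^f$ for each $f:[k]^2\to[k]$, such that
\[
a_u^fb_vc_w\in E\iff w\leq f(u,v).
\]
A hereditary property is $\NFOP_2$ if it satisfies condition (1) of Theorem \ref{thm:main}.
\end{definition}

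One may also ask that the $a_u^f$ be distinct, and likewise the $b_v$ and the $c_w$. Our proofs are valid under either convention, since the witnesses we construct are distinct and those we are given are not assumed to be.

\subsection{Statements of results}
We prove the two implications of Theorem \ref{thm:main} in the following finitary forms.

\begin{theorem}\label{thm:forward}
For all $k,\ell_0\geq1$ and $\e_1>0$ there is $L$ such that for all $\e_2:\N\to(0,1]$ and $t_0\geq 1$ there are $T,N$ with the following property. Every $3$-graph on at least $N$ vertices without $k$-$\FOP_2$ has an $(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition, with $t_0\leq t\leq T$ and $\ell_0\leq\ell\leq L$, which has linear $\disc_{2,3}(\e_1,\e_2(\ell))$-error. Moreover, every $P_{ij}^\alpha$ has $\disc_2(\e_2(\ell);1/\ell)$, and every triad over a triple outside the error set $\Sigma$ is $\e_1$-homogeneous.
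\end{theorem}

\begin{theorem}\label{thm:converse}
There is an absolute constant $\e_1>0$ such that the following holds for every $T$ and all sufficiently large $n$. Every $3$-graph with $2n$-$\FOP_2$ has an induced sub-$3$-graph on $3n$ vertices for which no $(t,\ell)$-decomposition with $1/\e_1\leq t\leq T$ and $\ell\geq 1$ has linear $\disc_{2,3}(\e_1,\e_1/\ell^3)$-error.
\end{theorem}

Theorem \ref{thm:forward} shows that (1) implies (2) in Theorem \ref{thm:main}. If (1) fails, then Theorem \ref{thm:converse} shows that (2) fails for its constant $\e_1$, with $\e_2(\ell)=\e_1/\ell^3$, $t_0=\lceil1/\e_1\rceil$ and $\ell_0=1$.

\subsection{Outline of paper}
Section \ref{sec:prelim} collects general facts that do not involve hypergraphs. Section \ref{sec:predict} contains the heart of the argument, a description of the links of a $3$-graph without $k$-$\FOP_2$. Theorems \ref{thm:forward} and \ref{thm:converse} are proved in Section \ref{sec:proofs}.

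\section{Preliminaries}\label{sec:prelim}

Call $X\subseteq A\times B$ \emph{$(\gamma,d)$-uniform} if
\[
\big||X\cap(A'\times B')|-d|A'||B'|\big|\leq\gamma|A||B|\quad\text{for all }A'\subseteq A,\ B'\subseteq B,
\]
and \emph{$\gamma$-uniform} if this holds with $d$ equal to the density of $X$. A $(\gamma,d)$-uniform set has $\disc_2(2\gamma;d)$, and a set with $\disc_2(\gamma;d)$ is $(2\gamma,d)$-uniform. We often use that each part of an equipartition of an $n$-element set into $t\leq n$ parts has size between $n/2t$ and $2n/t$. We also use Hoeffding's inequality \cite{Hoe}: a sum of at most $p$ independent $\{0,1\}$-valued random variables differs from its mean by more than $\gamma p$ with probability at most $2\exp(-2\gamma^2p)$.

\subsection{Regularity and counting for graphs}

\begin{theorem}[Szemer\'edi's regularity lemma \cite{Sz,KS}]\label{thm:sz}
For all $r,t_0\geq1$ and $\gamma>0$ there is $T$ such that the following holds. If $|V|\geq T$ and $\chi$ is a coloring of $V^2$ with at most $r$ colors, then there is an equipartition $V=V_1\cup\dots\cup V_t$ with $t_0\leq t\leq T$ for which all but $\gamma t^2$ pairs $(i,j)\in[t]^2$ are \emph{regular}, meaning that $i\neq j$ and each color class of $\chi$ in $V_i\times V_j$ is $\gamma$-uniform.
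\end{theorem}

The multicolor lemma is usually stated for unordered pairs. To obtain the form above, order $V$, give $\{x<y\}$ the color $(\chi(x,y),\chi(y,x))$, refine an initial equipartition into many intervals, and count two parts from the same interval as irregular.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $x_1,\dots,x_h$ be chosen independently and uniformly from finite sets $A_1,\dots,A_h$. Consider a list of conditions, each involving one or two of the variables, with at most one condition involving any given two variables. Suppose one condition is $(x_u,x_v)\in X$, where $X$ is $(\gamma,d)$-uniform and $d\in[0,1]$. Then the probability that all conditions hold is within $\gamma$ of $d$ times the probability that all the other conditions hold. In particular, if there are $p$ conditions and all are of this form, then the probability is within $p\gamma$ of the product of the numbers $d$.
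\end{lemma}

\begin{proof}
Fix all variables except $x_u$ and $x_v$. The other conditions then confine $(x_u,x_v)$ to a set of the form $A'\times B'$. Apply uniformity and average over the fixed variables.
\end{proof}

\subsection{Symmetry and splitting}
The next lemma says that a function which is nearly independent of each of its three variables is nearly constant.

\begin{lemma}[Symmetry lemma]\label{lem:symmetry}
Let $\mu$ be a finite product measure on a finite set $\Omega=\Omega_1\times\Omega_2\times\Omega_3$. Let $g_1,g_2,g_3:\Omega\to\{0,1\}$, where $g_u$ does not depend on the $u$th coordinate, and let $X$ be the set on which they are not all equal. Then $\mu(\{g_1\neq\tau\})\leq3\mu(X)$ for some $\tau\in\{0,1\}$.
\end{lemma}

\begin{proof}
We may assume $\mu(\Omega)=1$. Choose $\omega,\omega'\in\Omega$ independently according to $\mu$. Each of $\omega$, $(\omega_1,\omega_2',\omega_3)$ and $(\omega_1,\omega_2',\omega_3')$ has law $\mu$, so with probability at least $1-3\mu(X)$ none lies in $X$. In that case
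\[
g_1(\omega)=g_2(\omega)=g_2(\omega_1,\omega_2',\omega_3)=g_3(\omega_1,\omega_2',\omega_3)=g_3(\omega_1,\omega_2',\omega_3')=g_1(\omega_1,\omega_2',\omega_3')=g_1(\omega').
\]
Fix a value of $\omega'$ for which this has conditional probability at least $1-3\mu(X)$, and put $\tau=g_1(\omega')$.
\end{proof}

Our last general lemma converts a coloring with a small exceptional color into classes of equal density, each of which is almost monochromatic.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $\theta\in(0,1)$, $\gamma>0$, $m\geq1$ and $\ell\geq2m/\theta$, and let $|A|,|B|$ be sufficiently large in terms of $\gamma$ and $\ell$. Suppose every color class of $\kappa:A\times B\to\{0,\dots,m\}$ is $\gamma$-uniform, and color $0$ has density at most $\theta/2$. Then there are a partition $A\times B=P^1\cup\dots\cup P^\ell$ and sets $Q^\alpha\subseteq P^\alpha$ such that, for each $\alpha$, the set $P^\alpha$ is $(3\gamma,1/\ell)$-uniform, the set $Q^\alpha$ is $(3\gamma,(1-\theta)/\ell)$-uniform, and $\kappa$ is constant and non-zero on $Q^\alpha$.
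\end{lemma}

\begin{proof}
Let $\rho_a$ be the density of color $a$. Since
\[
\sum_{a=1}^m\Big\lfloor\frac{\rho_a\ell}{1-\theta}\Big\rfloor\geq\frac{1-\theta/2}{1-\theta}\,\ell-m\geq\ell+\frac{\theta\ell}{2}-m\geq\ell,
\]
we can assign a color $a(\alpha)\in[m]$ to each $\alpha\in[\ell]$ so that no color $a$ is used more than $\rho_a\ell/(1-\theta)$ times. Now treat the pairs in $A\times B$ independently. A pair of color $a$ is placed in at most one of the sets $Q^\alpha\subseteq P^\alpha$ with $a(\alpha)=a$, each with probability $(1-\theta)/(\ell\rho_a)$. These probabilities sum to at most $1$. A pair placed in no $Q^\alpha$ is added to a uniformly random $P^\alpha$.

Fix $A'\subseteq A$ and $B'\subseteq B$. The expected number of pairs of $A'\times B'$ in $Q^\alpha$ is within $\gamma|A||B|$ of $(1-\theta)|A'||B'|/\ell$. The expected number in no $Q^\alpha$ is therefore within $\ell\gamma|A||B|$ of $\theta|A'||B'|$, and so the expected number in $P^\alpha$ is within $2\gamma|A||B|$ of $|A'||B'|/\ell$. By Hoeffding's inequality and a union bound over $\alpha,A',B'$, with positive probability all the counts for the sets $P^\alpha$ and $Q^\alpha$ are within $\gamma|A||B|$ of their expectations.
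\end{proof}

\section{Predicting links in $3$-graphs without $\FOP_2$}\label{sec:predict}

In this section $H=(V,E)$ is a $3$-graph on $n$ vertices. For $x,y,z\in V$, let $e(x,y,z)=1$ if $xyz\in E$, and let $e(x,y,z)=0$ otherwise (in particular, if two of the vertices coincide). The \emph{link} of $z$ is the function $e(\cdot,\cdot,z)$ on $V^2$. For $S\subseteq V$, the \emph{trace} of $(x,y)$ on $S$ is
\[
N_S(x,y)=\{z\in S:xyz\in E\}.
\]
Our goal is the following description of the links.

\begin{proposition}\label{prop:structure}
For all $k\geq1$, $\e>0$ and $\delta:\N\to(0,1]$ there is $M$ such that the following holds. If $H$ has $n\geq M$ vertices and does not have $k$-$\FOP_2$, then there are $m\in[M]$ and functions
\[
\kappa:V^2\to\{0,\dots,m\},\qquad\pi:V^2\to[M],\qquad\Phi:[m]\times[M]^2\to\{0,1\}
\]
such that $|\kappa^{-1}(0)|\leq\e n^2$ and, for every $z\in V$,
\begin{equation}\label{eq:predict}
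e(x,y,z)=\Phi\big(\kappa(x,y),\pi(x,z),\pi(y,z)\big)
\end{equation}
for all but $\delta(m)n^2$ of the pairs $(x,y)$ with $\kappa(x,y)\neq0$.
\end{proposition}

The point is that the error $\delta(m)$ can be made small compared with the number of colors of $\kappa$. The number of colors of $\pi$ may be far larger than $1/\delta(m)$, and this will do no harm.

\subsection{Ladders and mistake bounds}
Let $\calF$ be a family of subsets of a set $S$. A \emph{$k$-ladder} in $\calF$ consists of $F_0,\dots,F_k\in\calF$ and $z_1,\dots,z_k\in S$ such that $z_j\in F_i$ if and only if $j\leq i$. The next lemma is the only place where the absence of $\FOP_2$ is used directly.

\begin{lemma}\label{lem:local}
For all $k,s\geq1$ and $\e\in(0,1)$ there is $M$ such that the following holds. Suppose $H$ has $n\geq M$ vertices and does not have $k$-$\FOP_2$, and $S\subseteq V$ has size at most $s$. Then there are a partition $V=V_1\cup\dots\cup V_t$ with $t\leq M$ and a set $J\subseteq V^2$ with $|J|\leq\e n^2$ such that none of the families
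\[
\calF_{ij}=\{N_S(x,y):(x,y)\in(V_i\times V_j)\setminus J\},\qquad i,j\in[t],
\]
contains a $k$-ladder.
\end{lemma}

\begin{proof}
Put $\rho=\e/2^{s+1}$, $p=k^2k^{k^2}$ and $\gamma=\min\{\e/8,\rho^p/2p\}$. Apply Theorem \ref{thm:sz} to the coloring $N_S$, which has at most $2^s$ colors. Let $J$ contain each $(x,y)\in V_i\times V_j$ for which $(i,j)$ is irregular or the color $N_S(x,y)$ has density less than $\rho$ in $V_i\times V_j$. Then $|J|\leq4\gamma n^2+2^s\rho n^2\leq\e n^2$.

Suppose $F_0,\dots,F_k$ and $c_1,\dots,c_k$ form a ladder in $\calF_{ij}$. Then $(i,j)$ is regular, and each of the colors $F_1,\dots,F_k$ has density at least $\rho$ in $V_i\times V_j$. For $u,v\in[k]$ and $f:[k]^2\to[k]$, choose $a_u^f\in V_i$ and $b_v\in V_j$ independently and uniformly. By Lemma \ref{lem:count}, the $p$ conditions
\[
N_S(a_u^f,b_v)=F_{f(u,v)}
\]
all hold with probability at least $\rho^p-p\gamma\geq\rho^p/2$. As $n$ is large, they hold for some choice of distinct vertices. Now $a_u^fb_vc_w\in E$ if and only if $c_w\in F_{f(u,v)}$, that is, if and only if $w\leq f(u,v)$. So $H$ has $k$-$\FOP_2$, a contradiction.
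\end{proof}

Suppose $S$ is finite and linearly ordered. A \emph{guessing rule} takes an element $z\in S$ and the set $\{z'\in F:z'<z\}$, where $F\subseteq S$ is unknown, and guesses whether $z\in F$. A \emph{mistake on $F$} is an element $z$ at which the guess is wrong.

\begin{lemma}[Mistake bound]\label{lem:mistakes}
If $\calF$ contains no $k$-ladder, then some guessing rule makes at most $2^k-2$ mistakes on each $F\in\calF$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then $\calF$ has at most one member and no mistakes are needed. Let $k\geq2$, fix $F^*\in\calF$, and treat the elements of $F^*$ and of $S\setminus F^*$ separately.

On $F^*$, guess ``yes'' until the first mistake, say at $z$. The family $\{F\cap F^*:F\in\calF,\ z\notin F\}$ has no $(k-1)$-ladder, because such a ladder would extend to a $k$-ladder in $\calF$ on adding $F^*$ as the last set and $z$ as the last element. On the rest of $F^*$, use the rule that the induction hypothesis provides for this family.

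On $S\setminus F^*$, guess ``no'' until the first mistake, say at $z$. The family $\{F\setminus F^*:F\in\calF,\ z\in F\}$ has no $(k-1)$-ladder, because we could add $F^*$ as the first set and $z$ as the first element. Again continue with the rule given by induction. In total there are at most $2(1+2^{k-1}-2)=2^k-2$ mistakes.
\end{proof}

We combine these two lemmas using the following terminology.

\begin{definition}[Predictors]
Let $S\subseteq V$ and $M\geq1$. An \emph{$(S,M)$-predictor} is a function $g:V^2\to\{0,1\}$ of the form
\[
g(x,y)=\phi\big(N_S(x,y),\sigma(x),\sigma(y)\big),\qquad\text{where }\sigma:V\to[M]\text{ and }\phi:2^S\times[M]^2\to\{0,1\}.
\]
A set $W\subseteq V^2$ is \emph{$(S,M)$-predictable on} $Z\subseteq V$ if, for each $z\in Z$, some $(S,M)$-predictor agrees with the link of $z$ throughout $W$.
\end{definition}

\begin{lemma}\label{lem:chain}
For all $k,s\geq1$ and $\e\in(0,1)$ there is $M$ such that the following holds. Suppose $H$ has $n\geq M$ vertices and does not have $k$-$\FOP_2$. Let $S_0\subseteq\dots\subseteq S_R\subseteq V$, where $|S_R|\leq s$ and $R\geq2^{k+1}/\e$. Then for some $q<R$ there is a set $W\subseteq V^2$ with $|V^2\setminus W|\leq\e n^2$ which is $(S_q,M)$-predictable on $S_{q+1}$.
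\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:local} to $S=S_R$ with $\e/2$ in place of $\e$, and order $S$ so that every $S_q$ is an initial segment. For each $(x,y)\in(V_i\times V_j)\setminus J$, run the rule that Lemma \ref{lem:mistakes} provides for $\calF_{ij}$ on the set $N_S(x,y)$. Each pair causes fewer than $2^k$ mistakes. Hence there is $q<R$ such that at most $2^kn^2/R\leq\e n^2/2$ pairs cause a mistake in $S_{q+1}\setminus S_q$. Let $W$ consist of the other pairs outside $J$.

For $(x,y)\in W\cap(V_i\times V_j)$, we can recover $N_{S_{q+1}}(x,y)$ from $i$, $j$ and $N_{S_q}(x,y)$ by going through $S_{q+1}\setminus S_q$ in order and accepting every guess. So for each $z\in S_{q+1}$, the link of $z$ agrees on $W$ with a function of $N_{S_q}(x,y)$ and the parts containing $x$ and $y$.
\end{proof}

\subsection{From boundedly many vertices to all vertices}
Lemma \ref{lem:chain} concerns the links of boundedly many vertices, and its set $W$ depends on those vertices. We now show that one bounded set $Z$ can stand in for all of $V$. No assumption on $H$ is needed here.

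\begin{lemma}\label{lem:helly}
Let $S\subseteq V$ and $M,h\geq1$. There are $Z\subseteq V$ with $|Z|\leq h$ and $J\subseteq V^2$ such that
\begin{enumerate}
\item[(a)] $|J|\leq36|V^2\setminus W|$ for every $W$ that is $(S,M)$-predictable on $Z$;
\item[(b)] for every $z\in V$, some $(S,M^h)$-predictor agrees with the link of $z$ on all but $45n^2/h$ of the pairs outside $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathbb{R}^{V^2}$ the norm $\|\xi\|^2=n^{-2}\sum_{x,y}\xi(x,y)^2$. For $Z\subseteq V$, let $K(Z)$ be the convex hull of the indicator functions of the sets that are $(S,M)$-predictable on $Z$. It is compact, contains $0$, and shrinks as $Z$ grows. Let $\xi_Z$ be the point of $K(Z)$ nearest to the constant function $1$, and let $D(Z)=\|1-\xi_Z\|^2\in[0,1]$.

Starting from $Z=\emptyset$, add vertices one at a time for as long as some vertex increases $D$ by more than $1/h$. This stops at a set $Z$ of size at most $h$. Put
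\[
J=\{(x,y):\xi_Z(x,y)<5/6\}.
\]
If $W$ is predictable on $Z$, then $|J|/36\leq n^2\|1-\xi_Z\|^2\leq n^2\|1-1_W\|^2=|V^2\setminus W|$. This proves (a).

For (b), fix $z\in V$ and write $\xi=\xi_{Z\cup\{z\}}$. Since $\xi$ lies in the convex set $K(Z)$, whose nearest point to $1$ is $\xi_Z$, we have $\langle1-\xi_Z,\xi-\xi_Z\rangle\leq0$. Therefore
\[
\|\xi-\xi_Z\|^2\leq D(Z\cup\{z\})-D(Z)\leq1/h,
\]
and so $\xi(x,y)\geq2/3$ for all but $36n^2/h$ of the pairs outside $J$.

The function $\xi$ is a convex combination of indicators of sets, on each of which some $(S,M)$-predictor agrees with the link of $z$. Choosing one of these predictors with the corresponding weights gives a random predictor that is correct at each $(x,y)$ with probability at least $\xi(x,y)$. Take the majority vote of $h$ independent copies, breaking ties in favor of $0$. This is an $(S,M^h)$-predictor. By Chebyshev's inequality, at a pair with $\xi(x,y)\geq2/3$ it is wrong with probability at most $6^2/4h=9/h$. So some outcome is wrong on at most $9n^2/h$ such pairs, and (b) follows.
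\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
We may assume $\e<1$. Let $R=\lceil72\cdot2^k/\e\rceil$, and define
\[
s_0=0,\qquad h_q=\lceil45/\delta(2^{s_q})\rceil,\qquad s_{q+1}=s_q+h_q\qquad(0\leq q<R).
\]
Let $M_0$ be given by Lemma \ref{lem:chain} for $k$, $s_R$ and $\e/36$. All these numbers depend only on $k$, $\e$ and $\delta$.

Let $S_0=\emptyset$. Given $S_q$, apply Lemma \ref{lem:helly} to $S_q$, $M_0$ and $h_q$ to obtain $Z_q$ and $J_q$, and put $S_{q+1}=S_q\cup Z_q$. Then $|S_q|\leq s_q$ for all $q$. By Lemma \ref{lem:chain}, for some $q<R$ there is a set missing at most $\e n^2/36$ pairs which is $(S_q,M_0)$-predictable on $Z_q$. For this $q$, Lemma \ref{lem:helly}(a) gives $|J_q|\leq\e n^2$.

Put $m=2^{s_q}$ and $M_1=M_0^{h_q}$, and label the subsets of $S_q$ by distinct elements of $[m]$. Let $\kappa(x,y)$ be $0$ on $J_q$, and the label of $N_{S_q}(x,y)$ elsewhere. By Lemma \ref{lem:helly}(b), for each $z\in V$ there are $\sigma_z:V\to[M_1]$ and $\phi_z:[m]\times[M_1]^2\to\{0,1\}$ such that
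\[
e(x,y,z)=\phi_z\big(\kappa(x,y),\sigma_z(x),\sigma_z(y)\big)
\]
for all but $\delta(m)n^2$ pairs outside $J_q$. Define $\pi(x,z)=(\sigma_z(x),\phi_z)$ and $\Phi(a,(u,\phi),(v,\phi'))=\phi(a,u,v)$. Then \eqref{eq:predict} holds for the same pairs. The coloring $\pi$ takes at most $M_12^{mM_1^2}$ values, so after relabeling them we may take $M$ to depend only on $k$, $\e$ and $\delta$.
\end{proof}

\section{Linear error and the functional order property}\label{sec:proofs}

In this section we prove Theorems \ref{thm:forward} and \ref{thm:converse}, and with them Theorem \ref{thm:main}.

\subsection{$\NFOP_2$ properties admit linear error}
The proof has three steps.
\begin{enumerate}
\item Apply Szemer\'edi's lemma to the colorings of Proposition \ref{prop:structure}, and let $\Sigma$ collect the triples of parts on which something goes wrong.
\item Outside $\Sigma$, use \eqref{eq:predict} with each vertex of a triple in the role of $z$, and deduce from the symmetry lemma that the edge relation is essentially determined by $\kappa$.
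\item Use the splitting lemma to replace $\kappa$ by $\ell$ classes of equal density.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Let $\theta=\min\{\e_1,1\}/30$. For $m\geq1$ put $\ell(m)=\max\{\ell_0,\lceil2m/\theta\rceil\}$ and $\delta(m)=\theta^2/(24\ell(m)^3)$. Let $M$ be given by Proposition \ref{prop:structure} for $k$, $\e=\theta^2/8$ and $\delta$, and set $L=\ell(M)$.

Let $H=(V,E)$ be a $3$-graph without $k$-$\FOP_2$ on a sufficiently large number $n$ of vertices, and take $m,\kappa,\pi,\Phi$ from Proposition \ref{prop:structure}. Set
\[
\ell=\ell(m),\qquad\eta=\theta/\ell^3,\qquad r=(M+1)M^2,\qquad\gamma=\min\{\eta,\e_2(\ell)\}/(18r^3).
\]

\smallskip\noindent\emph{Step 1: the vertex partition and the error set.}
Apply Theorem \ref{thm:sz} with parameter $\gamma$ to the coloring
\[
\chi(x,y)=\big(\kappa(x,y),\pi(x,y),\pi(y,x)\big),
\]
which has at most $r$ colors. We obtain an equipartition $V_1\cup\dots\cup V_t$ with $\max\{t_0,1/\theta\}\leq t\leq T$. As there are at most $M$ possibilities for $m$, the bound $T$ and the required size of $n$ can be chosen independently of $H$.

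Call a pair $i<j$ \emph{bad} if $(i,j)$ is irregular or $\kappa^{-1}(0)$ has density greater than $\theta/2$ in $V_i\times V_j$. There are at most $\gamma t^2+8\e t^2/\theta\leq2\theta t^2$ bad pairs. Call $(x,y,z)\in V^3$ \emph{faulty} if $\kappa(x,y)$, $\kappa(x,z)$ and $\kappa(y,z)$ are non-zero and $e(x,y,z)$ differs from at least one of
\begin{equation}\label{eq:three}
\begin{gathered}
\Phi\big(\kappa(x,y),\pi(x,z),\pi(y,z)\big),\qquad\Phi\big(\kappa(x,z),\pi(x,y),\pi(z,y)\big),\\
\Phi\big(\kappa(y,z),\pi(y,x),\pi(z,x)\big).
\end{gathered}
\end{equation}
Since $e$ is symmetric, \eqref{eq:predict} shows that at most $3\delta(m)n^3$ triples are faulty. Let $\Sigma$ be the set of $ijs$, with $i<j<s$, such that $ijs$ contains a bad pair or more than an $\eta$-fraction of $V_i\times V_j\times V_s$ is faulty. Then
\[
|\Sigma|\leq2\theta t^3+24\delta(m)t^3/\eta=3\theta t^3\leq\e_1t^3.
\]

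\smallskip\noindent\emph{Step 2: the edge relation outside $\Sigma$.}

\begin{claim}\label{cl:core}
Let $i<j<s$ with $ijs\notin\Sigma$, and let $a_1,a_2,a_3\in[m]$. There is $\tau\in\{0,1\}$ such that at most an $8\eta$-fraction of the triples $(x,y,z)\in V_i\times V_j\times V_s$ satisfy both $(\kappa(x,y),\kappa(x,z),\kappa(y,z))=(a_1,a_2,a_3)$ and $e(x,y,z)\neq\tau$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:core}]
Let $\nu$ be the law of $(\chi(x,y),\chi(x,z),\chi(y,z))$ for a uniformly random triple in $V_i\times V_j\times V_s$, and let $\mu$ be the product of its three marginals. The three pairs of parts are regular, so Lemma \ref{lem:count} gives $|\nu(Y)-\mu(Y)|\leq3r^3\gamma\leq\eta$ for every set $Y$ of color triples.

Let $\Omega_u$ be the set of $\chi$-colors with first coordinate $a_u$, and let $\Omega=\Omega_1\times\Omega_2\times\Omega_3$. The three expressions in \eqref{eq:three} define functions $g_1,g_2,g_3$ on $\Omega$, and $g_u$ does not depend on the $u$th coordinate. Let $X\subseteq\Omega$ be the set where they are not all equal. A triple of vertices whose colors lie in $X$ is faulty, so $\nu(X)\leq\eta$ and $\mu(X)\leq2\eta$. By Lemma \ref{lem:symmetry} there is $\tau$ such that $Y=\{\omega\in\Omega:g_1(\omega)\neq\tau\}$ has $\mu(Y)\leq6\eta$, and hence $\nu(Y)\leq7\eta$. Every triple counted in the claim is either faulty or has its colors in $Y$.
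\end{proof}

\noindent\emph{Step 3: the partition of the pairs.}
If $i<j$ is not bad, then each color class of $\kappa$ in $V_i\times V_j$ is a union of at most $r$ classes of $\chi$, and so is $r\gamma$-uniform. Apply Lemma \ref{lem:split} with $r\gamma$ in place of $\gamma$ to obtain sets $Q_{ij}^\alpha\subseteq P_{ij}^\alpha$ for $\alpha\in[\ell]$. If $i<j$ is bad, do the same with the constant coloring $1$ in place of $\kappa$. In either case $P_{ij}^\alpha$ is $(3r\gamma,1/\ell)$-uniform, so it has $\disc_2(\e_2(\ell);1/\ell)$.

Let $G$ be a triad over $ijs\notin\Sigma$, and let $G^*\subseteq G$ be formed by the three corresponding sets $Q$. Write $\Delta=|V_i||V_j||V_s|$. By Lemma \ref{lem:count}, the ratios $|\Tri(G)|/\Delta$ and $|\Tri(G^*)|/\Delta$ are within $9r\gamma\leq\eta/2$ of $\ell^{-3}$ and $(1-\theta)^3\ell^{-3}$, respectively. So at most $4\eta\Delta$ triangles of $G$ are not triangles of $G^*$. On each side of $G^*$ the coloring $\kappa$ is constant and non-zero. Claim \ref{cl:core} therefore gives $\tau\in\{0,1\}$ such that $e=\tau$ on all but $12\eta\Delta$ triangles of $G$. As $|\Tri(G)|\geq\Delta/(2\ell^3)$ and $24\theta<\e_1$, the triad is $\e_1$-homogeneous.

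Suppose $\tau=0$. For any $G'\subseteq G$, both $|E\cap\Tri(G')|$ and $d_3|\Tri(G')|$ lie between $0$ and
\[
|E\cap\Tri(G)|\leq12\eta\Delta\leq\e_1\ell^{-3}\Delta.
\]
So \eqref{eq:disc} holds with $d_2=1/\ell$. If $\tau=1$, apply the same argument to the complement of $E$, which has the same left-hand side in \eqref{eq:disc}. Thus every triad over a triple outside $\Sigma$ has $\disc_{2,3}(\e_1,\e_2(\ell))$, and the decomposition has linear error.

Finally, at most $2n^3/t\leq2\theta n^3$ triples in $\binom V3$ have two vertices in the same part, and at most $|\Sigma|(2n/t)^3\leq24\theta n^3$ lie over a member of $\Sigma$. Since $26\theta\leq\e_1$, we have constructed an $(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition.
\end{proof}

\subsection{$\FOP_2$ rules out linear error}
For the converse we use a $3$-graph in which each pair from $A\times B$ carries a random threshold in $C$. The threshold of a random pair will then locate an irregular triad outside $\Sigma$.

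\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\theta=1/20$ and $\e_1=\theta^5/100$. Fix $T$ and let $n$ be large. By Hoeffding's inequality and a union bound over $8^n$ choices, with positive probability a uniformly random function $\lambda:[n]^2\to[n]$ satisfies
\begin{equation}\label{eq:random}
\frac{|\{(a,b)\in A'\times B':\lambda(a,b)\in C'\}|}{n^2}\leq\frac{|A'||B'||C'|}{n^3}+\frac{\theta}{T^3}\qquad\text{for all }A',B',C'\subseteq[n].
\end{equation}
Fix such a $\lambda$ and extend it to $f:[2n]^2\to[2n]$ with $f(u,n+1)=n+u$ for $u\in[n]$.

Given a $3$-graph with $2n$-$\FOP_2$, consider the witnesses $a_u^f,b_v,c_w$ for $u,v,w\in[n]$. We check that they are distinct. Varying the function in Definition \ref{def:fop} shows that the $b_v$ are distinct and that the $c_w$ are distinct. The $a_u^f$ have different neighborhoods among the pairs $b_{n+1}c_{w'}$ with $w'\in[2n]$. Two witnesses with different letters lie in a common edge, namely $a_u^fb_vc_1$, or $a_u^fb_{n+1}c_w$, or $a_1^{f'}b_vc_w$ with $f'\equiv2n$.

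These witnesses therefore induce a $3$-graph $H=(A\cup B\cup C,E)$, where $A,B,C$ are disjoint copies of $[n]$ and
\[
abc\in E\iff c\leq\lambda(a,b)\qquad(a\in A,\ b\in B,\ c\in C).
\]
Suppose $H$ has a $(t,\ell)$-decomposition with $1/\e_1\leq t\leq T$ and linear $\disc_{2,3}(\e_1,\e_2)$-error, where $\e_2=\e_1/\ell^3$. Let $\Sigma$ be its error set, and write $A_i=A\cap V_i$, $B_i=B\cap V_i$ and $C_i=C\cap V_i$.

Choose $(a,b)\in A\times B$ uniformly at random and put $c=\lambda(a,b)\in C$. Define $i,j,s$ by $a\in A_i$, $b\in B_j$ and $c\in C_s$. Let $Q=(A_i\times B_j)\cap P_{ij}^\alpha$, where $P^\alpha_{ij}$ is the class containing $ab$ (if $i=j$, let $Q=A_i\times B_i$). Set
\begin{align*}
Q^+&=\{q\in Q:\lambda(q)\geq c\},& C^+&=\{c'\in C_s:c'>c\},\\
Q^-&=\{q\in Q:\lambda(q)\leq c\},& C^-&=\{c'\in C_s:c'\leq c\}.
\end{align*}
We claim that with positive probability all of the following hold.
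\begin{enumerate}
\item[(i)] The indices $i,j,s$ are distinct, $ijs\notin\Sigma$, and $|A_i|\geq\theta|V_i|$, $|B_j|\geq\theta|V_j|$, $|C_s|\geq\theta|V_s|$.
\item[(ii)] Both $Q^+$ and $Q^-$ have size at least $\theta|Q|$.
\item[(iii)] Both $C^+$ and $C^-$ have size at least $\theta|C_s|$.
\end{enumerate}
The boxes $A_i\times B_j\times C_s$ that violate one of the size bounds in (i) contain at most $9\theta n^3$ points in total. At most $3t^2+6\e_1t^3\leq9\e_1t^3$ other boxes violate (i), each of size at most $(4n/t)^3$, and these contain at most $\theta n^3$ points. Summing \eqref{eq:random} over the boxes shows that (i) fails with probability at most $11\theta$. The possible sets $Q$ partition $A\times B$, and in each of them at most a $2\theta$-fraction of the pairs violate (ii). So (ii) fails with probability at most $2\theta$. At most $2\theta n+t$ elements $c\in C$ violate (iii), so by \eqref{eq:random} it fails with probability at most $4\theta$. As $17\theta<1$, we may fix $(a,b)$ satisfying (i)--(iii).

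Choose $\beta$ so that $P_{is}^\beta$ has density at least $1/\ell$, and let $G$ be the triad with sides $P_{ij}^\alpha$, $P_{is}^\beta$ and $P_{js}^1$. By (i), it has $\disc_{2,3}(\e_1,\e_2)$, say with parameters $d_2$ and $d_3$. Its sides are $(2\e_2,d_2)$-uniform, and $d_2\geq1/\ell-\e_2\geq1/(2\ell)$, so that $\e_2\leq8\e_1d_2^3$. Uniformity and (i) also give $|Q|\geq(\theta^2d_2-2\e_2)|V_i||V_j|$.

Let $G_1\subseteq G$ be obtained by keeping only the vertices $C^-$ from $V_s$ and only the edges $Q^+$ from $P_{ij}^\alpha$. Define $G_0$ in the same way from $C^+$ and $Q^-$. Every triangle of $G_1$ is in $E$, and no triangle of $G_0$ is in $E$. Applying Lemma \ref{lem:count} to the sides $P_{is}^\beta$ and $P_{js}^1$, and using (i)--(iii), we find for $u=0,1$ that
\[
\frac{|\Tri(G_u)|}{|V_i||V_j||V_s|}\geq d_2^2\cdot\theta(\theta^2d_2-2\e_2)\cdot\theta^2-4\e_2\geq\theta^5d_2^3-6\e_2\geq(\theta^5-48\e_1)d_2^3>2\e_1d_2^3.
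\]
Hence $G_1$ violates \eqref{eq:disc} if $d_3\leq1/2$, and $G_0$ violates it if $d_3>1/2$. This contradiction completes the proof.
\end{proof}

\end{document}
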